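\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sets with prescribed distances in high dimensional Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $s\geqslant 2$ distances.
We show that every subset of $\R^d$ that determines only these distances is, after deleting $O(d^{s-1})$ points, similar to a set of $\{0,1\}$-vectors of length $d+1$ and constant weight.
We then prove that the divisibility conditions and the exact bound of the Deza--Erd\H os--Frankl theorem hold for arbitrary Euclidean sets.
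In particular, for integers $k\geqslant s$ and large $d$, a subset of $\R^d$ with squared distances $k-s+1,\dots,k$ has at most $\binom{d+1}{s}/\binom ks$ points, with equality precisely for Steiner systems.
\end{abstract}

\section{Introduction}

A subset of Euclidean space is called an \textbf{$s$-distance set} if at most $s$ distances occur between its distinct points.
Bannai, Bannai, and Stanton~\cite{BBS} and Blokhuis~\cite{Blokhuis} proved that an $s$-distance set in $\R^d$ has at most $\binom{d+s}{s}$ points.
The $\{0,1\}$-vectors of weight $s$ show that the order of magnitude $d^s$ is correct.
Now suppose that the distances are prescribed and $d$ grows.
For which distances can the order $d^s$ still be reached, and what is then the maximum cardinality?

On the sphere, the study of sets with prescribed distances goes back to Delsarte, Goethals, and Seidel~\cite{DGS}.
Bukh~\cite{Bukh} and Balla, Dr\"axler, Keevash, and Sudakov~\cite{BDKS} showed that a fixed negative inner product does not contribute to the exponent in the upper bound.
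Jiang, Tidor, Yao, Zhang, and Zhao~\cite{JTYZZ1,JTYZZ2} obtained sharp results in cases where the growth is linear.
Less is known at the top of the range.
Larman, Rogers, and Seidel~\cite{LRS} proved that a $2$-distance set with more than $2d+3$ points has squared distances in the ratio $(k-1):k$ for an integer $k$.
The maximum cardinality for $k=2$ and $d\geqslant9$ was recently determined by Bu et al.~\cite{Bu}.
For general $s$, with squared distances $\delta_1<\dots<\delta_s$, Nozaki~\cite{Nozaki} proved that the cardinality is $O(d^{s-1})$ unless all the numbers $\prod_{j\ne i}\delta_j/(\delta_j-\delta_i)$ are integers.

We show that, at order $d^s$, all examples come from set systems.
Let $s\geqslant2$ and rescale so that $\delta_s-\delta_{s-1}=2$.
The squared distances are then the numbers $2(k-l)$ with $l\in L$, where
\[
L=\{l_0,\dots,l_{s-1}\}\quad\text{and}\quad 0=l_0<l_1=1<l_2<\dots<l_{s-1}<k
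\]
are real numbers.
We call a finite set whose squared distances are among these a \textbf{$(k,L)$-set}, and we write $N(d,k,L)$ for the maximum cardinality of a $(k,L)$-set in $\R^d$.

An \textbf{$(n,k,L)$-system} is a family of $k$-subsets (\textbf{blocks}) of an $n$-set in which the size of the intersection of any two distinct blocks lies in $L$.
Write $m(n,k,L)$ for the maximum number of blocks, which is $0$ if $k$ is not an integer.
We identify blocks with their incidence vectors.
These vectors lie in a hyperplane, so a $(d+1,k,L)$-system is a $(k,L)$-set in $\R^d$.

Our first main result (Theorem~\ref{thm:reduction}) is that, for all $k$ and $L$,
\[
N(d,k,L)=m(d+1,k,L)+O(d^{s-1}).
\]
It follows that $N(d,k,L)=O(d^{s-1})$ unless each term of the sequence
\begin{equation}\label{eq:chain}
\delta_s-\delta_{s-1},\quad \delta_{s-1}-\delta_{s-2},\quad\dots,\quad\delta_2-\delta_1,\quad\delta_1
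\end{equation}
after the first is an integer multiple of its predecessor.
This excludes, for example, the ratio $1:3:4$, which satisfies Nozaki's conditions.
Our second main result (Theorem~\ref{thm:exact}) is that, for large $d$,
\[
N(d,k,L)\leqslant\prod_{l\in L}\frac{d+1-l}{k-l},
\]
and that only set systems attain this bound.
Together these results extend the theorem of Deza, Erd\H os, and Frankl~\cite{DEF} from set systems to all Euclidean sets.
For the ratio $(k-1):k$ we also show that the maximum is exactly the packing number $m(d+1,k,\{0,1\})$ for every large $d$.
Table~\ref{tab:examples} lists some instances.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
ratio of squared distances & upper bound & attained when\\\hline
$(k-1):k$ & $m(d+1,k,\{0,1\})$ & always\\
$1:2:\dots:s$ & $\binom{d+1}{s}$ & always\\
$2:3:4$ & $(d+1)d(d-1)/24$ & $d\equiv1,3\pmod 6$\\
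$4:6:7$ & $(d+1)d(d-2)/168$ & $d+2$ is a power of $2$\\
$1:3:4$ & $O(d^2)$ &
\end{tabular}
\caption{Bounds for sets with prescribed distances in $\R^d$, for large $d$. In the first row, $k\geqslant2$ is an integer.}
\label{tab:examples}
\end{table}

To find a set system inside a Euclidean set, we have to recover its ground set.
Its elements will correspond to the centres of large regular simplices.
Such simplices play the part of sunflowers in the work of Deza, Erd\H os, and Frankl~\cite{DEF} and F\"uredi~\cite{Furedi}.
Finding them by Ramsey's theorem and studying how other points attach to them is a technique used in \cite{BDKS,Bukh}.
Grouping large cliques into equivalence classes is an idea of Hoffman~\cite{Hoffman}, developed by Kim, Koolen, and Yang~\cite{KKY} for graphs with bounded smallest eigenvalue.
Once the centres are found, a trace inequality bounds the number of them that matter, and a rank argument shows that they account exactly for almost all points.
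For a nearly extremal set, integrality then deals with the remaining points.

Section~\ref{sec:prelim} collects the results that we use.
In Section~\ref{sec:kernels}, we study large simplices.
The first main result is proved in Section~\ref{sec:reduction} and the second in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ and $L$ are fixed as above.
Implied constants depend only on $k$ and $L$ unless we say otherwise.

\subsection{Set systems}

In the next theorem, $L'$ need not contain $0$ or $1$.

\begin{theorem}[\cite{DEF}]\label{thm:DEF}
Let $0\leqslant a_1<\dots<a_t<k$ be integers and let $L'=\{a_1,\dots,a_t\}$.
Then, for all sufficiently large $n$,
\[
m(n,k,L')\leqslant\prod_{i=1}^t\frac{n-a_i}{k-a_i}.
\]
Moreover, if $t\geqslant2$ then $m(n,k,L')=O(n^{t-1})$ unless $(a_2-a_1)\mid(a_3-a_2)\mid\dots\mid(a_t-a_{t-1})\mid(k-a_t)$.
\end{theorem}

A \textbf{Steiner system} $S(s,k,n)$ is a family of $k$-subsets of an $n$-set that covers each $s$-subset exactly once.
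The following two existence theorems are needed only in Section~\ref{sec:steiner}.

\begin{theorem}[\cite{Keevash,GKLO}]\label{thm:designs}
Fix integers $k\geqslant s$.
For sufficiently large $n$, an $S(s,k,n)$ exists if and only if $\binom{k-i}{s-i}$ divides $\binom{n-i}{s-i}$ for all $i\in\{0,\dots,s-1\}$.
\end{theorem}

\begin{theorem}[\cite{CCLW}]\label{thm:packing}
For each integer $k\geqslant2$, we have $m(n,k,\{0,1\})=\frac nk\lfloor\frac{n-1}{k-1}\rfloor+O(1)$.
\end{theorem}

\subsection{The matrix of a $(k,L)$-set}

Let $X$ be a $(k,L)$-set in $\R^d$.
Define the matrix $G$, indexed by $X$, by
\[
G(x,y)=k-\tfrac12\|x-y\|^2.
\]
Its diagonal entries equal $k$ and its other entries lie in $L$.
It need not be positive semidefinite.
However, if the entries of $u\in\R^X$ sum to zero, then
\begin{equation}\label{eq:form}
u^\top Gu=\Big\|\sum_{x\in X}u(x)x\Big\|^2.
\end{equation}
We write $J$ for the all-ones matrix.

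\begin{lem}\label{lem:rank}
The matrix $G$ has at most $d+1$ positive eigenvalues, and $\rank(G-lJ)\leqslant d+2$ for every $l\in\R$.
\end{lem}
\begin{proof}
By \eqref{eq:form}, the quadratic form of $G$ vanishes on a subspace of codimension at most $d+1$.
Each column of $G-lJ$ is a linear combination of the constant function, the $d$ coordinate functions, and $x\mapsto\|x\|^2$.
\end{proof}

\begin{lem}\label{lem:sparse}
A matrix of rank $\rho$ with at most $\Delta$ nonzero entries in each column has at most $\rho\Delta$ nonzero rows.
\end{lem}
\begin{proof}
Choose $\rho$ columns that span the column space.
Every nonzero row has a nonzero entry in one of them.
\end{proof}

\section{Large simplices}\label{sec:kernels}

For $l\in L$, a subset $K$ of $X$ is called an \textbf{$l$-simplex} if $G(x,y)=l$ for all distinct $x,y\in K$.
Let $\gamma\leqslant1$ be the least difference between two distinct elements of $L\cup\{k\}$.
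Fix an integer $c>4k^2/\gamma^2$ and put $e=(s+1)c$.
A simplex is called \textbf{large} if it has at least $e^3$ points.

\subsection{Kernels}

\begin{lem}\label{lem:basic}
Let $A$ and $B$ be $l$-simplices of cardinality $c$ such that $G\geqslant l$ on $A\times B$, and let $y\in X$.
If $G(\cdot,y)$ is constant on $A$ and constant on $B$, then the two constants are equal.
\end{lem}
\begin{proof}
Let $a$ and $b$ be the centroids of $A$ and $B$.
By \eqref{eq:form},
\[
\|a-b\|^2\leqslant2\Big(l+\frac{k-l}{c}\Big)-2l\leqslant\frac{2k}{c}.
\]
The two simplices have the same circumradius, and $X$ has diameter at most $\sqrt{2k}$.
Hence the means of $G(\cdot,y)$ over $A$ and over $B$ differ by
\[
\tfrac12\big|\|y-a\|^2-\|y-b\|^2\big|\leqslant\Big\|y-\frac{a+b}2\Big\|\,\|a-b\|\leqslant\frac{2k}{\sqrt c}<\gamma.\qedhere
\]
\end{proof}

Let $K$ be a large $l$-simplex and let $y\in X$.
The function $G(\cdot,y)$ takes at most $s+1$ values on $K$.
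By Lemma~\ref{lem:basic}, exactly one value is taken at least $c$ times.
This value lies in $L$, and we denote it by $P(y)$.

\begin{dfn}
The function $P\colon X\to L$ is called the \textbf{kernel} of $K$, and we say that $P$ is an \textbf{$l$-kernel}.
A point $x\in K$ is \textbf{typical} for $y$ if $G(x,y)=P(y)$.
\end{dfn}

For each $y$, fewer than $e$ points of $K$ fail to be typical for $y$.
Note also that $P=l$ on $K$.
Different simplices may have the same kernel.
The next lemma shows, in particular, that the $1$-kernels behave like an orthonormal family.

\begin{lem}\label{lem:pairing}
Let $P$ and $Q$ be the kernels of large simplices $K$ and $K'$, respectively.
\begin{enumerate}[label=(\alph*)]
\item There is a number $\ip PQ=\ip QP\in L$, depending only on $P$ and $Q$, such that $P(y)=\ip PQ$ for all but fewer than $e$ points $y\in K'$.
The proportion of pairs $(x,y)\in K\times K'$ with $G(x,y)\ne\ip PQ$ is less than $e/|K|+e/|K'|$.
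\item If $P$ and $Q$ are both $l$-kernels, then $\ip PQ=l$ when $P=Q$, and $\ip PQ<l$ otherwise.
\item If $P$ is a $1$-kernel and $Q$ is a $0$-kernel, then $\ip PQ=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $P$ is constant on each of two $c$-subsets $A$ and $B$ of $K'$.
Since $|K|>2ce$, some $x\in K$ is typical for every point of $A\cup B$.
Lemma~\ref{lem:basic}, applied to $x$, shows that the two constants agree.
Thus $P$ takes a single value $v$ on all but fewer than $e$ points of $K'$.
Consequently $G(x,y)\ne v$ for fewer than $e|K|+e|K'|$ pairs in $K\times K'$, which is less than half of all pairs.
Exchanging $K$ and $K'$ therefore gives the same value $v$.
By its definition, $v$ depends on $K$ only through $P$, and by symmetry it depends on $K'$ only through $Q$.

(b) Since $P=l$ on $K$, we have $\ip PP=l$.
Suppose that $\ip PQ\geqslant l$ and let $y\in X$.
Choose a $c$-subset $B$ of $K'$ whose points are typical for $y$ and on which $P=\ip PQ$.
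Then choose a $c$-subset $A$ of $K$ whose points are typical for every point of $B\cup\{y\}$.
Both choices are possible because $e^3\geqslant(c+1)e+c$.
Now $G=\ip PQ\geqslant l$ on $A\times B$, so Lemma~\ref{lem:basic} gives $P(y)=Q(y)$.
Hence $P=Q$.

(c) As in (b), choose $c$-subsets $A\subseteq K$ and $B\subseteq K'$ with $G=\ip PQ$ on $A\times B$.
By \eqref{eq:form}, the squared distance between their centroids is at most $1+2k/c-2\ip PQ$.
Since $2k<c$, we obtain $\ip PQ<1$.
\end{proof}

\begin{lem}\label{lem:transversal}
Let $K_1,\dots,K_t$ be large simplices, each with at least $et^2$ points, and let $P_1,\dots,P_t$ be their kernels.
Let $y\in X$.
Then there are distinct points $x_i\in K_i$ with $G(x_i,y)=P_i(y)$ for all $i$ and $G(x_i,x_j)=\ip{P_i}{P_j}$ for all $i\ne j$.
\end{lem}
\begin{proof}
Choose the $x_i$ independently and uniformly at random.
By Lemma~\ref{lem:pairing}(a), the probability that some equation fails is less than $t\cdot t^{-2}+\binom t2\cdot2t^{-2}=1$.
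The points are distinct because $\ip{P_i}{P_j}\ne k$.
\end{proof}

\subsection{Sets that avoid large simplices}

The following bound is in the spirit of the bound for spherical codes in \cite{BDKS}.

\begin{prop}\label{prop:size}
Let $j\in\{0,\dots,s\}$ and $t\geqslant2$.
Suppose that a $(k,L)$-set $X$ in $\R^d$ contains no $l_i$-simplex of cardinality $t$ with $i<j$.
Then $|X|=O(d^{s-j})$, where the implied constant may depend on $t$.
\end{prop}
\begin{proof}
We use downward induction on $j$, for all $t$ simultaneously.
The case $j=s$ is Ramsey's theorem.
Let $j<s$ and put $t'=\max\{e^3,et^2\}$.
By induction, there is a number $\Delta=O(d^{s-j-1})$ such that every subset of $X$ with more than $\Delta$ points contains an $l_j$-simplex of cardinality $t'$.

Let $\mathcal Q$ be the set of kernels of the $l_j$-simplices of cardinality $t'$.
For distinct $P,Q\in\mathcal Q$, Lemma~\ref{lem:pairing}(b) gives $\ip PQ=l_i$ for some $i<j$.
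By Lemma~\ref{lem:transversal} and the hypothesis, this value cannot be the same for all pairs in a $t$-subset of $\mathcal Q$.
Ramsey's theorem gives $|\mathcal Q|=O(1)$.

For $P\in\mathcal Q$, put $X_P=\{x\in X : P(x)=l_j\}$.
Each $l_j$-simplex of cardinality $t'$ lies in some $X_P$, so at most $\Delta$ points lie in none of these sets.
Fix $P\in\mathcal Q$ and $x\in X_P$.
Suppose that the set $\{y\in X_P : G(x,y)\ne l_j\}$ contains an $l_j$-simplex of cardinality $t'$, with kernel $Q$.
Then $\ip PQ=l_j$, so $Q=P$.
But $Q(x)\ne l_j=P(x)$, a contradiction.

Hence the principal submatrix of $G-l_jJ$ indexed by $X_P$ has at most $\Delta$ nonzero entries in each column.
Its diagonal entries are nonzero, so Lemmas~\ref{lem:rank} and~\ref{lem:sparse} give $|X_P|\leqslant(d+2)\Delta$.
Summing over $\mathcal Q$ completes the proof.
\end{proof}

\section{Reduction to set systems}\label{sec:reduction}

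This section contains the proof of our first main result.

\begin{theorem}\label{thm:reduction}
From every $(k,L)$-set in $\R^d$ one can delete $O(d^{s-1})$ points so that the remaining set is congruent to a (possibly empty) $(d+1,k,L)$-system.
In particular,
\[
m(d+1,k,L)\leqslant N(d,k,L)\leqslant m(d+1,k,L)+O(d^{s-1}).
\]
\end{theorem}

If $X$ contains no large $0$-simplex, then $|X|=O(d^{s-1})$ by Proposition~\ref{prop:size}, and we may delete every point.
So assume that $X$ contains a large $0$-simplex.
By Lemma~\ref{lem:pairing}(b), there is exactly one $0$-kernel, which we call $Z$.
Let $\mathcal P$ be the set of $1$-kernels, and put
\[
X_0=\{x\in X : Z(x)=0\}.
\]
By Lemma~\ref{lem:pairing}, for distinct $P,Q\in\mathcal P$ we have
\begin{equation}\label{eq:orth}
\ip PP=1,\qquad \ip PQ=\ip PZ=\ip ZZ=0.
\end{equation}

\subsection{Kernels as coordinates}

Call a subset of $X$ \textbf{thin} if it contains neither a large $0$-simplex nor a large $1$-simplex.
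By Proposition~\ref{prop:size}, we can fix $\Delta\geqslant1$ with $\Delta=O(d^{s-2})$ such that every thin set has at most $\Delta$ points.

\begin{lem}\label{lem:thin}
Let $x\in X_0$, and let $P$ and $Q$ be distinct members of $\mathcal P$.
\begin{enumerate}[label=(\alph*)]
\item The set $X\setminus X_0$ is thin.
\item The set $\{y\in X : P(y)Q(y)\ne0\}$ is thin.
\item Fewer than $e$ members of $\mathcal P$ are nonzero at $x$.
\item The set of $y\in X$ with $G(x,y)\ne\sum_{P'\in\mathcal P}P'(x)P'(y)$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a large $0$-simplex or $1$-simplex, with kernel $T\in\mathcal P\cup\{Z\}$.
By \eqref{eq:orth}, we have $\ip ZT=0$, and at least one of $\ip PT$ and $\ip QT$ is zero.
By Lemma~\ref{lem:pairing}(a), each of the functions $Z$ and $PQ$ therefore vanishes at some point of $K$.
This proves (a) and (b).

Suppose that $c$ members of $\mathcal P$ take the same value $v\ne0$ at $x$.
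Since $e^3\geqslant ec^2$, Lemma~\ref{lem:transversal} gives a $0$-simplex $A$ of cardinality $c$ on which $G(\cdot,x)=v$.
Since $Z(x)=0$, there is also a $0$-simplex $B$ of cardinality $c$ on which $G(\cdot,x)=0$.
All entries of $G$ are nonnegative, so this contradicts Lemma~\ref{lem:basic}.
There are $s-1$ choices for $v$, and (c) follows.

By (c), all but fewer than $e^2$ points $y\in K$ satisfy $G(x,y)=T(x)$ and also $P'(y)=\ip{P'}T$ for every $P'\in\mathcal P$ with $P'(x)\ne0$.
For such $y$, using \eqref{eq:orth} and $Z(x)=0$, we have
\[
\sum_{P'\in\mathcal P}P'(x)P'(y)=\sum_{P'\in\mathcal P}P'(x)\ip{P'}T=T(x)=G(x,y).
\]
This proves (d).
\end{proof}

From now on we regard each $P\in\mathcal P$ as a column vector indexed by $X_0$, and we let $G_0$ be the principal submatrix of $G$ indexed by $X_0$.
By Lemma~\ref{lem:thin}(c) and (d),
\begin{equation}\label{eq:decomp}
G_0=\sum_{P\in\mathcal P}PP^\top+S,
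\end{equation}
where $S$ is symmetric and has at most $\Delta$ nonzero entries in each column, each of absolute value at most $ek^2$.
Thus every eigenvalue of $S$ is at least $-ek^2\Delta$.

\subsection{Heavy kernels}

Put $\Lambda=4ek^3\Delta$ and $n_P=P^\top P$.
The nonzero entries of $P$ are at least $1$, so there are at most $n_P$ of them.
Call $P\in\mathcal P$ \textbf{heavy} if $n_P\geqslant2\Lambda$, and let $\mathcal H$ be the set of heavy kernels.

\begin{lem}\label{lem:count}
We have $\sum_{P\in\mathcal H}(1-\Lambda/n_P)\leqslant d+1$.
In particular, $|\mathcal H|\leqslant2d+2$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:thin}(b) and (c), for each $P\in\mathcal H$ we have
\[
0\leqslant P^\top Q\leqslant k^2\Delta\quad(Q\ne P)\qquad\text{and}\qquad\sum_{Q\in\mathcal H}P^\top Q\leqslant ek\,n_P.
\]
Let $\Gamma$ be the matrix indexed by $\mathcal H$ with entries $P^\top Q/\sqrt{n_Pn_Q}$.
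Since $2/(n_Pn_Q)\leqslant n_P^{-2}+n_Q^{-2}$, we obtain
\[
\tr\big((\Gamma-I)^2\big)=\sum_{P\ne Q}\frac{(P^\top Q)^2}{n_Pn_Q}\leqslant\sum_{P\ne Q}\frac{(P^\top Q)^2}{n_P^2}\leqslant\frac14\sum_{P\in\mathcal H}\frac{\Lambda}{n_P}.
\]
An eigenvalue of $\Gamma$ that is at most $1/2$ contributes at least $1/4$ to this trace.
Hence the number $h$ of eigenvalues of $\Gamma$ exceeding $1/2$ is at least $\sum_{P\in\mathcal H}(1-\Lambda/n_P)$.

Let $M$ be the matrix whose columns are the heavy kernels.
There is an $h$-dimensional subspace whose nonzero vectors $u$ satisfy
\[
\|Mu\|^2>\tfrac12\sum_{P\in\mathcal H}n_Pu(P)^2\geqslant\Lambda\|u\|^2.
\]
Thus $MM^\top$ has at least $h$ eigenvalues exceeding $\Lambda$.
By \eqref{eq:decomp}, the matrix $G_0-(MM^\top-\Lambda I)$ is positive semidefinite, so $G_0$ has at least $h$ positive eigenvalues.
Lemma~\ref{lem:rank} gives $h\leqslant d+1$.
\end{proof}

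Define
\[
R=G_0-\sum_{P\in\mathcal H}PP^\top.
\]
Let $X_1$ be the set of points of $X_0$ whose row in $R$ is zero, and let $F$ be the set of $x\in X_1$ with $P(x)\in\{0,1\}$ for all $P\in\mathcal H$.
Assign to $x\in F$ the block $\{P\in\mathcal H : P(x)=1\}$.
For $x,y\in F$, including the case $x=y$, the intersection of the two blocks has cardinality $G(x,y)$.
Hence $F$ is congruent to a $(|\mathcal H|,k,L)$-system with ground set $\mathcal H$, in which $P$ lies in at most $n_P$ blocks.

\begin{lem}\label{lem:loss}
We have $|X\setminus F|=O\big((1+\rank R)\,d^{s-2}\big)$.
\end{lem}
\begin{proof}
First, $|X\setminus X_0|\leqslant\Delta$ by Lemma~\ref{lem:thin}(a).
Next, by \eqref{eq:decomp} and Lemma~\ref{lem:thin}(c), each column of $R$ has at most $\Delta+2e\Lambda$ nonzero entries.
Lemma~\ref{lem:sparse} gives $|X_0\setminus X_1|\leqslant(\Delta+2e\Lambda)\rank R$.

If $s=2$ then $F=X_1$.
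Suppose that $s\geqslant3$ and fix $P\in\mathcal H$.
Any two points $x,y\in X_1$ at which $P$ exceeds $1$ satisfy $G(x,y)\geqslant P(x)P(y)\geqslant l_2^2>l_2$.
By Proposition~\ref{prop:size} with $j=3$ and $t=2$, there are $O(d^{s-3})$ such points.
Since $|\mathcal H|\leqslant2d+2$, we obtain $|X_1\setminus F|=O(d^{s-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemmas~\ref{lem:rank} and~\ref{lem:count}, we have $\rank R\leqslant3d+4$.
Hence $|X\setminus F|=O(d^{s-1})$, and we are done if $|\mathcal H|\leqslant d+1$.

Otherwise write $|\mathcal H|=d+1+q$, and list the numbers $n_P$ for $P\in\mathcal H$ as $n_1\geqslant n_2\geqslant\cdots$.
By Lemma~\ref{lem:count},
\[
\frac q2\leqslant\sum_{i>d+1}\Big(1-\frac\Lambda{n_i}\Big)\leqslant\sum_{i\leqslant d+1}\frac\Lambda{n_i}\leqslant\frac{(d+1)\Lambda}{n_{d+1}}.
\]
The number of blocks that contain one of the last $q$ kernels is therefore at most $qn_{d+1}\leqslant2(d+1)\Lambda=O(d^{s-1})$.
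Deleting these blocks leaves a $(d+1,k,L)$-system.
\end{proof}

\begin{cor}\label{cor:chain}
We have $N(d,k,L)=O(d^{s-1})$ unless $k$ and all elements of $L$ are integers and each term of \eqref{eq:chain} after the first is an integer multiple of its predecessor.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:reduction} and~\ref{thm:DEF}, noting that a non-integer element of $L$ cannot occur as the size of an intersection.
\end{proof}

\section{The exact bound}\label{sec:exact}

Write $\Pi(n)=\prod_{l\in L}(n-l)/(k-l)$.
Our second main result is the following.

\begin{theorem}\label{thm:exact}
For all sufficiently large $d$, we have $N(d,k,L)\leqslant\Pi(d+1)$.
Moreover, every $(k,L)$-set of cardinality $\Pi(d+1)$ in $\R^d$ is congruent to a $(d+1,k,L)$-system.
\end{theorem}

Since $\Pi(d+1)$ has order $d^s$, Corollary~\ref{cor:chain} allows us to assume in this section that $k$ and the elements of $L$ are integers.
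We will deduce Theorem~\ref{thm:exact} from a stability result.

\begin{theorem}\label{thm:stability}
For every $C\geqslant0$ there are $C'$ and $d_0$ with the following property.
Let $d\geqslant d_0$, and let $X$ be a $(k,L)$-set in $\R^d$ with $|X|\geqslant\Pi(d+1)-Cd^{s-1}$.
Then either $X$ is congruent to a $(d+1,k,L)$-system or $|X|\leqslant m(d,k,L)+C'd^{s-2}$.
\end{theorem}

\subsection{Nearly extremal set systems}

For an $(n,k,L)$-system with $n$ large, put
\[
\lambda=\prod_{i=2}^{s-1}\frac{n-l_i}{k-l_i}\qquad\text{and}\qquad r=\frac{n-1}{k-1}\,\lambda,
\]
so that $\Pi(n)=nr/k$.
The blocks through two given points form an $(n,k,\{l_2,\dots,l_{s-1}\})$-system.
There are at most $\lambda$ of them, by Theorem~\ref{thm:DEF} if $s\geqslant3$ and trivially if $s=2$.
It follows that each point lies in at most $r$ blocks.

\begin{lem}\label{lem:core}
Fix $C\geqslant0$ and let $n$ be sufficiently large.
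Suppose that an $(n,k,L)$-system has at least $\Pi(n)-Cn^{s-1}$ blocks.
Then its ground set has a subset $A$ of cardinality $n-O(1)$, where the implied constant may depend on $C$, such that
\begin{enumerate}[label=(\roman*)]
\item each point of $A$ lies in at least $r/2$ blocks that are contained in $A$;
\item the blocks contained in $A$ span $\R^A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r_p$ be the number of blocks through the point $p$.
The numbers $r-r_p$ are nonnegative, and their sum is at most $kCn^{s-1}=O(r)$.
Hence the set $A$ of points with $r-r_p\leqslant r/(4k)$ omits only $O(1)$ points.
For $p\in A$, let $r'_p$ be the number of blocks through $p$ that are contained in $A$.
Then $r-r'_p\leqslant r/(4k)+O(\lambda)\leqslant r/(2k)$, which gives (i).

Let $W$ be the matrix whose rows are the blocks contained in $A$, regarded as vectors in $\R^A$.
Then
\[
W^\top W=(r-\lambda)I+\lambda J-E,
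\]
where $E$ is symmetric with nonnegative entries.
The sum of row $p$ of $E$ is at most
\[
r+(n-1)\lambda-kr'_p=k(r-r'_p)\leqslant r/2<r-\lambda.
\]
Hence $W^\top W$ is positive definite, which gives (ii).
\end{proof}

\subsection{Nearly extremal Euclidean sets}

Let $X$ satisfy the hypothesis of Theorem~\ref{thm:stability}, with $d$ large.
In this subsection, implied constants may depend on $C$.
By Proposition~\ref{prop:size}, the set $X$ contains a large $0$-simplex, so $\mathcal H$, $R$, and $F$ are defined as in Section~\ref{sec:reduction}.
We first improve the error term of Theorem~\ref{thm:reduction} by a factor of $d$.

\begin{lem}\label{lem:improve}
We have $|\mathcal H|=d+O(1)$ and $|X\setminus F|=O(d^{s-2})$.
\end{lem}
\begin{proof}
The proof of Theorem~\ref{thm:reduction} gives a subsystem of $F$ that uses at most $d+1$ heavy kernels and has at least $\Pi(d+1)-O(d^{s-1})$ blocks.
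Apply Lemma~\ref{lem:core} to it with $n=d+1$.
By (i), there are $d-O(1)$ heavy kernels $P$ with $n_P\geqslant r/2$, and hence with $\Lambda/n_P=O(1/d)$.
Together they contribute $d-O(1)$ to the sum in Lemma~\ref{lem:count}.
Every other heavy kernel contributes at least $1/2$, so $|\mathcal H|=d+O(1)$.

By (ii), the principal submatrix of $G_0$ indexed by $F$ has rank $\rho\geqslant d-O(1)$.
Let $V$ be the sum of the column space of $G_0$ and the span of $\mathcal H$.
The columns of $G_0$ indexed by $F$ lie in both summands, since the corresponding columns of $R$ are zero.
Therefore $\dim V\leqslant d+2+|\mathcal H|-\rho$.
The restriction map $V\to\R^F$ has rank at least $\rho$, and every column of $R$ lies in its nullspace.
Hence
\[
\rank R\leqslant d+2+|\mathcal H|-2\rho=O(1).
\]
Now apply Lemma~\ref{lem:loss}.
\end{proof}

By Lemma~\ref{lem:improve}, we can apply Lemma~\ref{lem:core} to $F$ itself, with $n=|\mathcal H|$.
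Let $A\subseteq\mathcal H$ be the resulting set.
Delete from $F$ the $O(\lambda)$ blocks that have at least two points outside $A$, and call the remaining system $F'$.
Then
\begin{equation}\label{eq:Fprime}
|X\setminus F'|=O(d^{s-2}).
\end{equation}
Let $\Omega\supseteq A$ be the union of the blocks of $F'$.
The blocks contained in $A$ span $\R^A$, and each point of $\Omega\setminus A$ lies in a block whose other points are in $A$.
So the blocks of $F'$ span $\R^\Omega$, and their affine span is the whole hyperplane
\[
H=\Big\{y\in\R^\Omega : \sum_{p\in\Omega}y_p=k\Big\}.
\]
In particular, $|\Omega|\leqslant d+1$.

\begin{lem}\label{lem:integrality}
If $|\Omega|=d+1$, then $X$ is congruent to a $(d+1,k,L)$-system.
\end{lem}
\begin{proof}
The congruence between $F'$ and its set of blocks extends to an isometry from $\R^d$ onto $H$, so we may assume that $X\subseteq H$.
Let $y\in X$.
We must show that $y$ is a $\{0,1\}$-vector.
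We have $\|y\|\leqslant\sqrt k+\sqrt{2k}$.
Put $\beta=(k-\|y\|^2)/2$.
Then
\begin{equation}\label{eq:integer}
x^\top y+\beta=G(x,y)\in\mathbb Z\qquad\text{for every }x\in F'.
\end{equation}

Fix $p\in A$.
The mean of $\sum_{q\in x\setminus\{p\}}|y_q|$ over the blocks $x$ with $p\in x\subseteq A$ is at most
\[
\frac{2\lambda}{r}\sum_{q\in\Omega}|y_q|=O(d^{-1/2}).
\]
By \eqref{eq:integer}, the number $y_p+\beta$ is therefore within $O(d^{-1/2})$ of an integer.
Since $\|y\|=O(1)$, some $p\in A$ has $y_p=O(d^{-1/2})$.
Thus we can write $\beta=b+k\eta$, where $b\in\mathbb Z$ and $\eta=O(d^{-1/2})$.

Let $z\in\R^\Omega$ have entries $z_p=y_p+\eta$.
By \eqref{eq:integer}, we have $x^\top z\in\mathbb Z$ for every $x\in F'$.
For $p\in A$, let $\varepsilon_p=O(d^{-1/2})$ be the difference between $z_p$ and its nearest integer.
For each block $x\subseteq A$, the sum $\sum_{p\in x}\varepsilon_p$ is an integer of absolute value less than $1$, so it vanishes.
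These blocks span $\R^A$, so $z_p\in\mathbb Z$ for all $p\in A$.
Using one block through each point of $\Omega\setminus A$, we conclude that $z\in\mathbb Z^\Omega$.

Put $\tau=\sum_pz_p-k=(d+1)\eta$, which is an integer.
Then
\begin{equation}\label{eq:norm}
\|z\|^2=\|y\|^2+2k\eta+(d+1)\eta^2=k-2b+\frac{\tau^2}{d+1}.
\end{equation}
The middle expression is $O(1)$.
As $z$ is an integer vector, it follows that $|\tau|\leqslant k+\|z\|^2=O(1)$.
By \eqref{eq:norm}, the number $\tau^2/(d+1)$ is an integer, so $\tau=0$ for large $d$.
Hence $y=z$ and $\beta=b$.

The integer vector $y$ has $O(1)$ nonzero entries, so only $O(r)$ blocks meet its support.
Since $|F'|$ has order $d^s$, some block $x$ is disjoint from the support, and then $b=G(x,y)\geqslant0$.
Finally,
\[
\sum_{p\in\Omega}y_p(y_p-1)=\|y\|^2-k=-2b\leqslant0.
\]
Each summand is nonnegative, so every $y_p$ is $0$ or $1$.
\end{proof}

If $|\Omega|\leqslant d$, then $|X|\leqslant m(d,k,L)+O(d^{s-2})$ by \eqref{eq:Fprime}.
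Otherwise Lemma~\ref{lem:integrality} applies.
This proves Theorem~\ref{thm:stability}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $|X|\geqslant\Pi(d+1)$, and apply Theorem~\ref{thm:stability} with $C=0$.
By Theorem~\ref{thm:DEF}, we have $m(d,k,L)\leqslant\Pi(d)$.
Since $\Pi(d+1)-\Pi(d)$ has order $d^{s-1}$, the second alternative is impossible for large $d$.
Hence $X$ is congruent to a $(d+1,k,L)$-system, and Theorem~\ref{thm:DEF} gives $|X|\leqslant\Pi(d+1)$.
\end{proof}

\subsection{Cases of equality}\label{sec:steiner}

\begin{cor}\label{cor:steiner}
Let $k\geqslant s\geqslant2$ be integers and let $d$ be sufficiently large.
A subset of $\R^d$ whose squared distances lie in $\{k-s+1,\dots,k\}$ has at most $\binom{d+1}s/\binom ks$ points.
Every such set that attains the bound is similar to a Steiner system $S(s,k,d+1)$.
The bound is attained if and only if $\binom{k-i}{s-i}$ divides $\binom{d+1-i}{s-i}$ for all $i\in\{0,\dots,s-1\}$.
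\end{cor}
\begin{proof}
Here $L=\{0,\dots,s-1\}$ and $\Pi(n)=\binom ns/\binom ks$.
The $(n,k,L)$-systems with this many blocks are exactly the Steiner systems.
Apply Theorems~\ref{thm:exact} and~\ref{thm:designs}.
\end{proof}

Theorem~\ref{thm:exact} is also sharp for some squared distances that are not in arithmetic progression.
Let $q$ be a prime power.
The $s$-dimensional subspaces of $\mathbb F_q^{\,t}$, regarded as sets of projective points, form an $(n,k,L)$-system with $\Pi(n)$ blocks, where
\[
n=\frac{q^t-1}{q-1},\qquad k=\frac{q^s-1}{q-1},\qquad l_i=\frac{q^i-1}{q-1}.
\]
Taking $q=2$ and $s=3$ gives the ratio $4:6:7$ in Table~\ref{tab:examples}.

For two distances, no divisibility condition on $d$ is needed.

\begin{cor}\label{cor:two}
Let $k\geqslant2$ be an integer and let $d$ be sufficiently large.
Then $N(d,k,\{0,1\})=m(d+1,k,\{0,1\})$, and every $(k,\{0,1\})$-set of this cardinality in $\R^d$ is congruent to a $(d+1,k,\{0,1\})$-system.
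\end{cor}
\begin{proof}
By Theorem~\ref{thm:packing}, a set of maximum cardinality has at least $\Pi(d+1)-O(d)$ points, so Theorem~\ref{thm:stability} applies.
Theorem~\ref{thm:packing} also gives
\[
m(d+1,k,\{0,1\})-m(d,k,\{0,1\})\geqslant\frac1k\Big\lfloor\frac{d-1}{k-1}\Big\rfloor-O(1).
\]
This tends to infinity, which excludes the second alternative of Theorem~\ref{thm:stability}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:reduction} also applies to unit vectors in $\R^d$ with prescribed inner products $\alpha_0<\dots<\alpha_{s-1}<1$.
In this setting $k=(1-\alpha_0)/(\alpha_1-\alpha_0)$ and $l_i=(\alpha_i-\alpha_0)/(\alpha_1-\alpha_0)$.
If $\alpha_0<0$, then the $0$-simplices have bounded cardinality and there are $O(d^{s-1})$ vectors, as is known from \cite{BDKS}.
If $\alpha_0\geqslant0$, then the map $x\mapsto\big(\sqrt{(1-\alpha_0)/k}\,x,\sqrt{\alpha_0}\big)$ turns a $(d-1,k,L)$-system into such a set of vectors.
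Deleting a point of least degree shows that $m(n+1,k,L)-m(n,k,L)=O(n^{s-1})$.
Hence the maximum number of vectors is $m(d,k,L)+O(d^{s-1})$.

Our results do not determine the order of $N(d,k,L)$ when it is $O(d^{s-1})$.
Nor do they evaluate $m(n,k,L)$, which remains an open problem about set systems for general $k$ and $L$.
Finally, our thresholds for $d$ depend on Ramsey numbers, and it would be interesting to know how large $d$ must really be in Theorem~\ref{thm:exact}.

\begin{thebibliography}{99}

\bibitem{BDKS} I. Balla, F. Dr\"axler, P. Keevash, and B. Sudakov, \emph{Equiangular lines and spherical codes in Euclidean space}, Invent. Math. \textbf{211}, 179--212 (2018).

\bibitem{BBS} E. Bannai, E. Bannai, and D. Stanton, \emph{An upper bound for the cardinality of an $s$-distance subset in real Euclidean space, II}, Combinatorica \textbf{3}, 147--152 (1983).

\bibitem{Blokhuis} A. Blokhuis, \emph{Few-distance sets}, CWI Tract 7, Amsterdam (1984).

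\bibitem{Bu} B. Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H. Yi, and W.-H. Yu, \emph{Johnson optimality and uniqueness for distance ratio $1:\sqrt2$}, arXiv:2610.40367 (2026).

\bibitem{Bukh} B. Bukh, \emph{Bounds on equiangular lines and on related spherical codes}, SIAM J. Discrete Math. \textbf{30}, 549--554 (2016).

\bibitem{CCLW} Y.M. Chee, C.J. Colbourn, A.C.H. Ling, and R.M. Wilson, \emph{Covering and packing for pairs}, J. Combin. Theory Ser. A \textbf{120}, 1440--1449 (2013).

\bibitem{DGS} P. Delsarte, J.M. Goethals, and J.J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6}, 363--388 (1977).

\bibitem{DEF} M. Deza, P. Erd\H os, and P. Frankl, \emph{Intersection properties of systems of finite sets}, Proc. London Math. Soc. (3) \textbf{36}, 369--384 (1978).

\bibitem{Furedi} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47}, 129--132 (1983).

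\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284}, no. 1406 (2023).

\bibitem{Hoffman} A.J. Hoffman, \emph{On spectrally bounded graphs}, in: A Survey of Combinatorial Theory, North-Holland, Amsterdam, 277--283 (1973).

\bibitem{JTYZZ1} Z. Jiang, J. Tidor, Y. Yao, S. Zhang, and Y. Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. (2) \textbf{194}, 729--743 (2021).

\bibitem{JTYZZ2} Z. Jiang, J. Tidor, Y. Yao, S. Zhang, and Y. Zhao, \emph{Spherical two-distance sets and eigenvalues of signed graphs}, Combinatorica \textbf{43}, 203--232 (2023).

\bibitem{Keevash} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665 (2014).

\bibitem{KKY} H.K. Kim, J.H. Koolen, and J.Y. Yang, \emph{A structure theory for graphs with fixed smallest eigenvalue}, Linear Algebra Appl. \textbf{504}, 1--13 (2016).

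\bibitem{LRS} D.G. Larman, C.A. Rogers, and J.J. Seidel, \emph{On two-distance sets in Euclidean space}, Bull. London Math. Soc. \textbf{9}, 261--267 (1977).

\bibitem{Nozaki} H. Nozaki, \emph{A generalization of Larman--Rogers--Seidel's theorem}, Discrete Math. \textbf{311}, 792--799 (2011).

\end{thebibliography}
\end{document}
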